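\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\gl{\mathsf{GL}}
\newcommand\lang{\mathcal L}
\newcommand\PP{\mathbb P}
\newcommand\M{\mathfrak M}
\newcommand\N{\mathfrak N}
\newcommand\I{\mathcal I_1}
\newcommand\pp{\mathfrak p}
\newcommand\set[1]{\{#1\}}
\newcommand\tup[1]{\langle #1\rangle}
\newcommand\restr{\mathbin{\upharpoonright}}

\title[Strong completeness by renaming variables]{A Short Proof of Strong Completeness of Provability Logic for Languages of Size $\aleph_1$ or below $\mathfrak p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
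We give a short proof of the theorem of Golshani and Zoghifard that $\gl(\PP)$ is strongly complete with respect to $(\omega^\omega+1,\I)$ whenever $|\PP|\le\aleph_1$ or $|\PP|<\pp$. We show that, in a language of such a size, every set of formulas is approximated by a sequence of its finite subsets, up to renaming of variables. The theorem then follows from the ordinary completeness theorem of Abashidze and Blass. The proof uses neither first-order model theory nor forcing.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the strong completeness results for provability logic over uncountable languages obtained by Golshani and Zoghifard \cite{GZ}.

Given a set $\PP$ of propositional variables, we write $\lang(\PP)$ for the formulas built from $\PP$ and $\bot$ by Boolean connectives and $\Box$, and we abbreviate $\neg\Box\neg$ by $\Diamond$. The logic $\gl(\PP)$ is generated, under Modus Ponens and Necessitation, by the tautologies and the schemata
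\begin{itemize}
\item $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$,
\item $\Box(\Box\varphi\to\varphi)\to\Box\varphi$.
\end{itemize}
It is \textit{strongly complete} with respect to a space if each consistent set of formulas holds at some point of some model on that space.

Abashidze \cite{Abashidze} and Blass \cite{Blass} proved that every consistent formula is satisfiable on the ordinal $\omega^\omega$ with its interval topology $\I$. Aguilera and Fern\'andez-Duque \cite{AF} obtained strong completeness with respect to every ordinal $\Theta>\omega^\omega$ when $\PP$ is countable. Golshani, Stepanov and Zoghifard \cite{GSZ} showed that this fails when $|\PP|=(2^{\aleph_0})^+$; under CH, therefore, it fails already at $\aleph_2$.

Golshani and Zoghifard then proved strong completeness for $|\PP|\le\aleph_1$ \cite[Theorem~5.4]{GZ}, and for $|\PP|$ less than the pseudo-intersection number $\pp$ \cite[Theorem~4.8]{GZ}. For $\aleph_1$, they embed a modal algebra into a reduced product of the algebras of finite trees. This uses the compactness and L\"owenheim--Skolem theorems, the $\aleph_1$-saturation of reduced products \cite{JO}, and the universality of saturated models. Below $\pp$, they apply Bell's theorem \cite{Bell} to a $\sigma$-centred forcing. In both cases, $d$-maps carry the resulting Kripke models over to ordinals.

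In this paper, we derive both results from one syntactic statement. For every $\Gamma\subseteq\lang(\PP)$, there are finite sets $\Delta_n\subseteq\Gamma$ and maps $h_n:\PP\to\PP$ such that each formula of $\Gamma$ is sent into $\Delta_n$ by $h_n$ for all large $n$. Section~\ref{sec:models} turns such a sequence into an ordinal model. The only theorem quoted there is that of Abashidze and Blass, which concerns single formulas and takes the place of the finite trees and $d$-maps of \cite{GZ}. Section~\ref{sec:aleph1} constructs the sequence for $|\PP|\le\aleph_1$ by one recursion, and Section~\ref{sec:p} obtains it for $|\PP|<\pp$ from the definition of $\pp$. Section~\ref{sec:gamma}, which is independent of these, records a condensed proof of the remaining theorem of \cite{GZ}.

Several of the ideas are old. Placing a sequence of small models below a new point is the method of \cite{AF} and \cite[Lemma~4.7]{GZ}. Our recursion is in the spirit of Parovi\v{c}enko's theorem \cite{Par}, and its successor step is the usual diagonal choice behind countable saturation. Kennedy and Shelah \cite{KS} gave a direct construction of a related kind, embedding models of arithmetic of size $\aleph_1$ into reduced powers by means of a coherent system of finite sets. The saving here comes from working with renamings. Over countably many fixed variables, there are only countably many finite sets of formulas up to renaming, and this is all that the recursion needs.

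\section{Preliminaries}

In this section, we fix notation and state the facts used later. ``For all large $n$'' means ``for all but finitely many $n<\omega$''.

Every ordinal $\Theta$ carries the topology $\I$ generated by the intervals $[0,\beta]$ and $(\alpha,\beta]$. A \textit{model} $\M$ on $\Theta$ assigns a subset of $\Theta$ to each variable, and interprets $\Diamond$ as the derived set operator. For $A\subseteq\Theta$, the notation $\M,A\models\varphi$ means that $\varphi$ holds at every point of $A$.

A \textit{renaming} is any map $h:\PP\to\PP$, not necessarily injective. We write $h\varphi$ for the result of replacing each variable $p$ in $\varphi$ by $h(p)$, and put $h\Sigma=\set{h\varphi:\varphi\in\Sigma}$.

\begin{fact}\label{fact:basic}
Let $\M$ be a model on $\Theta$.
\begin{enumerate}[(1)]
\item If $\alpha<\Theta$ is zero or a successor, then every formula $\Box\varphi$ holds at $\alpha$. If $\alpha$ is a limit, then $\M,\alpha\models\Box\varphi$ if and only if $\M,(\beta,\alpha)\models\varphi$ for some $\beta<\alpha$.
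\item Let $\N$ be a model on $\delta$, let $h$ be a renaming, and let $\beta$ be zero or a successor, with $\beta+\delta\le\Theta$. If the equivalence
\[
\M,\beta+x\models\varphi\quad\Longleftrightarrow\quad\N,x\models h\varphi
\qquad(x<\delta)
\]
holds for variables $\varphi$, then it holds for all formulas $\varphi$.
\end{enumerate}
\end{fact}

Clause (1) restates the semantics. Clause (2) follows by induction on $\varphi$, because $x\mapsto\beta+x$ is a homeomorphism of $\delta$ onto an open subset of $\Theta$.

\begin{thm}[Abashidze \cite{Abashidze}, Blass \cite{Blass}]\label{thm:AB}
Every finite $\gl(\PP)$-consistent set of formulas holds at some point of some model on $(\omega^\omega,\I)$.
\end{thm}

The size of $\PP$ plays no role in this theorem, since a finite set of formulas has finitely many variables.

Finally, we recall the defining property of $\pp$. Let $\mathcal A$ be a family of fewer than $\pp$ subsets of a countably infinite set, such that each finite subfamily has infinite intersection. Then there is an infinite set $X$ with $X\setminus A$ finite for every $A\in\mathcal A$. One has $\aleph_1\le\pp\le2^{\aleph_0}$.

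\section{Ordinal Models from Approximations}\label{sec:models}

\begin{dfn}
An \textit{approximation} of a set $\Gamma\subseteq\lang(\PP)$ is a sequence $\tup{(h_n,\Delta_n):n<\omega}$ of renamings $h_n$ and finite sets $\Delta_n\subseteq\Gamma$ such that, for each $\varphi\in\Gamma$, we have $h_n\varphi\in\Delta_n$ for all large $n$.
\end{dfn}

\begin{lem}\label{lem:block}
Suppose $\Delta$ is finite and $\Delta\cup\set{\Diamond\top}$ is consistent. Then there is a model $\N$ on a successor ordinal $\delta<\omega^\omega$ such that:
\begin{enumerate}[(1)]
\item if $\Box\varphi\in\Delta$, then $\varphi$ holds at every point of $\N$;
\item if $\neg\Box\varphi\in\Delta$, then $\varphi$ fails at some point of $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:AB}, the set $\Delta\cup\set{\Diamond\top}$ holds at some $\alpha<\omega^\omega$ in a model $\M$, and $\alpha$ must be a limit. As $\Delta$ is finite, there is $\beta<\alpha$ such that $\M,(\beta,\alpha)\models\varphi$ whenever $\Box\varphi\in\Delta$. For each $\neg\Box\varphi\in\Delta$, pick a point of $(\beta,\alpha)$ at which $\varphi$ fails, and take $\gamma\in(\beta,\alpha)$ above these finitely many points. Let $\delta$ be the order type of $(\beta,\gamma]$, and let $\N$ be the copy on $\delta$ of the restriction of $\M$ to this interval. By Fact~\ref{fact:basic}(2), with $h$ the identity, $\N$ is as required.
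\end{proof}

\begin{prop}\label{prop:model}
Let $\Gamma$ be maximal consistent and let $\Theta>\omega^\omega$. If $\Gamma$ has an approximation, then it is satisfiable on $(\Theta,\I)$.
\end{prop}

\begin{proof}
Every formula is a Boolean combination of variables and formulas $\Box\varphi$. So it suffices to find a point at which a formula of either kind holds exactly when it belongs to $\Gamma$. If $\Box\bot\in\Gamma$, then $\Gamma$ contains every $\Box\varphi$, and we take the point $0$, making exactly the variables in $\Gamma$ true there.

Assume now that $\Diamond\top\in\Gamma$, and let $\tup{(h_n,\Delta_n):n<\omega}$ be an approximation of $\Gamma$. Lemma~\ref{lem:block}, applied to $\Delta_n$, gives a model $\N_n$ on a successor ordinal $\delta_n<\omega^\omega$. Set
\[
\beta_0=0,\qquad\beta_{n+1}=\beta_n+\delta_n,\qquad\alpha=\sup_{n<\omega}\beta_n.
\]
Each $\beta_n$ is zero or a successor and is less than $\omega^\omega$, so $\alpha$ is a limit ordinal with $\alpha\le\omega^\omega<\Theta$. Define a model $\M$ on $\Theta$ as follows. A variable $p$ holds at $\beta_n+x$, for $x<\delta_n$, if and only if $\N_n,x\models h_n(p)$. It holds at $\alpha$ if and only if $p\in\Gamma$, and it fails above $\alpha$. By Fact~\ref{fact:basic}(2), for every formula $\varphi$,
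\[
\M,\beta_n+x\models\varphi\quad\Longleftrightarrow\quad\N_n,x\models h_n\varphi
\qquad(x<\delta_n).
\]

If $\Box\varphi\in\Gamma$, then for all large $n$ we have $\Box h_n\varphi\in\Delta_n$, so $\varphi$ holds throughout $[\beta_n,\beta_{n+1})$. Hence $\M,\alpha\models\Box\varphi$.

If $\Box\varphi\notin\Gamma$, then $\neg\Box\varphi\in\Gamma$. For all large $n$ we then have $\neg\Box h_n\varphi\in\Delta_n$, so $\varphi$ fails somewhere in $[\beta_n,\beta_{n+1})$. Hence $\M,\alpha\not\models\Box\varphi$.
\end{proof}

\section{Strong Completeness for Languages of Size \texorpdfstring{$\aleph_1$}{aleph 1}}\label{sec:aleph1}

In this section, we construct approximations when $|\PP|\le\aleph_1$. The construction does not require $\Gamma$ to be consistent.

\begin{lem}\label{lem:patterns}
Let $\Gamma\subseteq\lang(\PP)$ and let $Q\subseteq\PP$ be countable. There are finite sets
\[
\varnothing=\Sigma_0\subseteq\Sigma_1\subseteq\cdots\subseteq\Gamma
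\]
such that every finite $\Sigma\subseteq\Gamma$ is mapped into some $\Sigma_k$ by a renaming which fixes $Q$ pointwise.
\end{lem}

\begin{proof}
Call two finite sets of formulas equivalent if a permutation of $\PP$ fixing $Q$ pointwise maps one onto the other. There are only countably many classes. This is clear if $\PP$ is countable. Otherwise, fix a countably infinite $R\subseteq\PP\setminus Q$; then every finite set of formulas is equivalent to a subset of the countable set $\lang(Q\cup R)$. So there are finite $S_0,S_1,\ldots\subseteq\Gamma$ such that each finite subset of $\Gamma$ is equivalent to some $S_i$. Put $\Sigma_k=\bigcup_{i<k}S_i$.
\end{proof}

\begin{prop}\label{prop:aleph1}
If $|\PP|\le\aleph_1$, then every $\Gamma\subseteq\lang(\PP)$ has an approximation.
\end{prop}

\begin{proof}
Enumerate $\PP$ without repetitions as $\set{p_\xi:\xi<\kappa}$, where $\kappa\le\omega_1$, and put $\PP_\alpha=\set{p_\xi:\xi<\alpha}$. Let $\tup{\Delta_n:n<\omega}$ be the sequence given by Lemma~\ref{lem:patterns} for $Q=\varnothing$. We define $h_n(p_\alpha)$, for all $n$ at once, by recursion on $\alpha$.

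Once the $h_n$ are defined on $\PP_\alpha$, say that a finite $\Sigma\subseteq\Gamma$ is \textit{$(n,\alpha)$-good} if some renaming $g$ agrees with $h_n$ on $\PP_\alpha$ and satisfies $g\Sigma\subseteq\Delta_n$. We maintain the following condition for $\alpha\le\kappa$:
\begin{equation}\tag*{$(*)_\alpha$}
\text{every finite $\Sigma\subseteq\Gamma$ is $(n,\alpha)$-good for all large $n$.}
\end{equation}
Condition $(*)_0$ holds by the choice of the $\Delta_n$, and $(*)_\kappa$ says that $\tup{(h_n,\Delta_n):n<\omega}$ is an approximation.

Let $\alpha$ be a limit. Given a finite $\Sigma\subseteq\Gamma$, choose $\beta<\alpha$ such that no variable of $\PP_\alpha\setminus\PP_\beta$ occurs in $\Sigma$. If $\Sigma$ is $(n,\beta)$-good, then it is $(n,\alpha)$-good, because the witness can be changed freely on $\PP_\alpha\setminus\PP_\beta$. So $(*)_\alpha$ follows from the earlier conditions.

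Now assume $(*)_\alpha$, where $\alpha<\kappa$. Let $\tup{\Sigma_k:k<\omega}$ be given by Lemma~\ref{lem:patterns} for the countable set $Q=\PP_{\alpha+1}$. For each $n$, let $k(n)$ be the largest $k\le n$ such that $\Sigma_k$ is $(n,\alpha)$-good; it exists since $\Sigma_0=\varnothing$. Choose a witness $g_n$ for $\Sigma_{k(n)}$, and set
\[
h_n(p_\alpha)=g_n(p_\alpha).
\]
To check $(*)_{\alpha+1}$, let $\Sigma\subseteq\Gamma$ be finite. Take $k$ and a renaming $\sigma$ fixing $\PP_{\alpha+1}$ pointwise such that $\sigma\Sigma\subseteq\Sigma_k$. By $(*)_\alpha$, we have $k(n)\ge k$ for all large $n$. For these $n$, the renaming $g_n\circ\sigma$ agrees with $h_n$ on $\PP_{\alpha+1}$, and
\[
(g_n\circ\sigma)\Sigma\subseteq g_n\Sigma_{k(n)}\subseteq\Delta_n.
\]
Thus $\Sigma$ is $(n,\alpha+1)$-good for all large $n$.
\end{proof}

\begin{thm}\label{thm:aleph1}
If $|\PP|\le\aleph_1$ and $\Theta>\omega^\omega$, then $\gl(\PP)$ is strongly complete with respect to $(\Theta,\I)$.
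\end{thm}

\begin{proof}
Extend the given consistent set to a maximal one, and apply Propositions~\ref{prop:aleph1} and~\ref{prop:model}.
\end{proof}

\section{Strong Completeness below \texorpdfstring{$\mathfrak p$}{p}}\label{sec:p}

Below $\pp$, no recursion is needed. The countable family $H$ in the next proof is the one from the Hewitt--Marczewski--Pondiczery theorem; the same device appears in \cite[Lemma~4.1]{GZ}.

\begin{prop}\label{prop:p}
If $|\PP|<\pp$, then every $\Gamma\subseteq\lang(\PP)$ has an approximation.
\end{prop}

\begin{proof}
We may assume that $\PP$ is infinite. Let $\tup{\Sigma_k:k<\omega}$ be given by Lemma~\ref{lem:patterns} for $Q=\varnothing$, and let $R\subseteq\PP$ be a countably infinite set containing the variables of all the $\Sigma_k$. Since $\pp\le2^{\aleph_0}$, we may identify $\PP$ with a set of infinite binary sequences. Let $H$ consist of the maps $p\mapsto a(p\restr m)$, where $m<\omega$ and $a:2^m\to R$. Then $H$ is countable, and every map from a finite subset of $\PP$ to $R$ extends to a member of $H$. For $\varphi\in\Gamma$, set
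\[
A_\varphi=\set{(h,k)\in H\times\omega:h\varphi\in\Sigma_k}.
\]

If $\Sigma\subseteq\Gamma$ is finite, then $\sigma\Sigma\subseteq\Sigma_k$ for some renaming $\sigma$ and some $k$. Some $h\in H$ agrees with $\sigma$ on the variables of $\Sigma$, so $\bigcap_{\varphi\in\Sigma}A_\varphi$ contains $(h,l)$ for all $l\ge k$ and is infinite. As $|\Gamma|<\pp$, there are distinct pairs $(h_n,k_n)\in H\times\omega$, for $n<\omega$, such that each $A_\varphi$ contains all but finitely many of them. Then $\tup{(h_n,\Sigma_{k_n}):n<\omega}$ is an approximation of $\Gamma$.
\end{proof}

\begin{thm}\label{thm:p}
If $|\PP|<\pp$ and $\Theta>\omega^\omega$, then $\gl(\PP)$ is strongly complete with respect to $(\Theta,\I)$.
\end{thm}

\begin{proof}
Apply Propositions~\ref{prop:p} and~\ref{prop:model} to a maximal consistent extension of the given set.
\end{proof}

\section{Ordinal Models of \texorpdfstring{$\Gamma_\kappa$}{Gamma kappa}}\label{sec:gamma}

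For completeness, we also prove \cite[Theorem~3.2]{GZ}. The colouring and the rank functions are those of \cite{GZ,GSZ}; only the verification is shortened. For an infinite cardinal $\kappa$, let
\[
\Gamma_\kappa=\set{\Diamond p_\xi:\xi<\kappa}\cup\set{\Box(p_\xi\to\Diamond p_\eta):\xi<\eta<\kappa}.
\]
The relation $\kappa\nrightarrow_{\rm ipath}(\omega)^2_{\omega,<\omega}$ asserts that there is $c:[\kappa]^2\to\omega$ such that $\set{c(\xi_n,\xi_{n+1}):n<\omega}$ is infinite whenever $\xi_0<\xi_1<\cdots<\kappa$.

\begin{thm}
The set $\Gamma_\kappa$ is satisfiable on some $(\Theta,\I)$ if and only if $\kappa\nrightarrow_{\rm ipath}(\omega)^2_{\omega,<\omega}$. In that case one can take $\Theta<\kappa^+$.
\end{thm}

\begin{proof}
Suppose $\M,\alpha\models\Gamma_\kappa$, so that $\alpha$ is a limit. For $\xi<\eta$, choose $b(\xi,\eta)<\alpha$ such that $p_\xi\to\Diamond p_\eta$ holds throughout $(b(\xi,\eta),\alpha)$. Whenever $\xi_0<\xi_1<\cdots$, the ordinals $b(\xi_n,\xi_{n+1})$ are cofinal in $\alpha$. Indeed, if $\beta<\alpha$ bounded them, we could successively choose $x_0>x_1>\cdots$ in $(\beta,\alpha)$ with $\M,x_n\models p_{\xi_n}$. In particular, the ordinals $b(n,n+1)$ are cofinal in $\alpha$, and
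\[
c(\xi,\eta)=\min\set{n<\omega:b(\xi,\eta)\le b(n,n+1)}
\]
is a colouring as required.

Conversely, let $c$ be such a colouring. For each $n$, the relation ``$\xi<\eta$ and $c(\xi,\eta)\le n$'' has no infinite ascending chain. Its rank function $r_n:\kappa\to\kappa^+$ satisfies $r_n(\xi)>r_n(\eta)$ for related pairs. Choose $\theta<\kappa^+$ above all values of all the $r_n$, and put $\mu=\omega^\theta$. On the interval $J_n=(\mu\cdot n,\mu\cdot(n+1)]$, make $p_\xi$ true exactly at the ordinals of the form $\omega^{r_n(\xi)}\cdot y$. Every $p_\xi$ then holds at the last point of every $J_n$. If $\tau<\rho$, each non-zero multiple of $\omega^\rho$ is a limit of multiples of $\omega^\tau$. So, for $\xi<\eta$, the formula $p_\xi\to\Diamond p_\eta$ holds throughout $J_n$ once $n\ge c(\xi,\eta)$. Hence $\Gamma_\kappa$ holds at $\mu\cdot\omega$, and we take $\Theta=\mu\cdot\omega+1<\kappa^+$.
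\end{proof}

\end{document}
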